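\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DC}{\{-1,1\}^{n}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}
\title{A Short Proof of the Optimal ``It Ain't Over Till It's Over'' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Boolean function of variance $\Omega(1)$ whose influences are at
most $\tau$. Eldan, Wigderson and Wu proved that $f$ is very likely to keep a
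nontrivial variance under a random restriction, even if only a
$\rho=\tilde{\Omega}(1/\log(1/\tau))$ fraction of the coordinates stays alive.
We give a short, elementary proof of their theorem, in the whole range of its
parameters. The proof is a single hybrid argument, and its error terms are
bounded by Bonami's fourth-moment inequality.

The argument also removes a factor $\log(1/\rho)$ from the exponent of their
bound. With probability at least $1-p$ the restricted function has variance at
least $p^{O(1/\rho)}$, which matches the majority function.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{influence} of coordinate $i$ on a Boolean function $f:\DC\to\{0,1\}$ is
\[
\Inf_i(f):=\tfrac14\,\PP_{x\in\DC}\bigl[f(x)\ne f(x_1,\dots,-x_i,\dots,x_n)\bigr].
\]
(The factor $1/4$ is the Fourier normalization. We only ever assume an upper
bound on the influences, so all results hold without it as well.)
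For $0<\rho\le1$, let $R$ be the \emph{random restriction} that leaves a uniformly
random set of $\lceil\rho n\rceil$ coordinates alive and gives independent
uniform signs to the others. We write $f|_R$ for the resulting function of the
alive coordinates.

The ``it ain't over till it's over'' theorem says that if all influences are
small, then $f|_R$ is unlikely to be nearly constant. We prove it in the
following form.

\begin{thm}[A simplified version of Theorem~\ref{thm:main}]\label{thm:intro}
Let $f:\DC\to\{0,1\}$ have variance at least $v>0$ and all influences at most
$\tau\le1/16$. Put $C=256/v$, and suppose that
\[
C\cdot\frac{\ln\ln(1/\tau)}{\ln(1/\tau)}\le\rho\le1,
\qquad \tau^{\rho/C}\le p\le\frac12 .
\]
Then
\[
\PP\bigl[\Var[f|_R]\le p^{C/\rho}\bigr]\le p .
\]
\end{thm}

This is the main theorem of Eldan, Wigderson and Wu~\cite{EWW}, with their
exponent $O(\rho^{-1}\ln(e/\rho))$ lowered to $O(\rho^{-1})$.
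Theorem~\ref{thm:main} allows the variance to be small, and it implies their full
nonasymptotic statement~\cite[Theorem~4.1]{EWW}; see Remark~\ref{rem:EWW}. It also
holds when each coordinate is alive independently with probability $\rho$.

\subsection*{Context and related works}

The theorem was conjectured by Friedgut and Kalai, and first proved by Mossel,
O'Donnell and Oleszkiewicz~\cite{MOO} using their invariance principle. For fixed
$\rho$ they already obtained the exponent of the majority function. Their method,
however, does not reach values of $\rho$ below about $1/\sqrt{\log(1/\tau)}$.

Eldan, Wigderson and Wu~\cite{EWW} reached the range of Theorem~\ref{thm:intro},
and theirs is the only earlier proof in this range that we know of. They let a
player who controls a few random coordinates steer a random process into
$f^{-1}(1)$. The analysis uses a stopping time, a KL-divergence estimate, the
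Level-1 inequality, martingale concentration, and a new hypercontractive
inequality for a continuous-time process. The proof below needs none of these.

It does borrow several ideas. Replacing one coordinate at a time is Lindeberg's
method~\cite{Lindeberg}, which also underlies~\cite{MOO}. The closest argument in
form is the inductive proof of ``majority is stablest'' by De, Mossel and
Neeman~\cite{DMN}, whose error term is, like ours, a sum of moments of martingale
differences. Bounding a lower tail through a negative power and a two-point
inequality is familiar from Borell's reverse hypercontractivity~\cite{Borell}.
Treating low and high degrees separately, with hypercontractivity for the former,
goes back to Kahn, Kalai and Linial~\cite{KKL}. Finally, our weights were
suggested by the change of measure in~\cite{EWW}, and the parameter $\theta$ in
Lemma~\ref{lem:step} is, up to a constant, the bias used by their player. What we
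add is the weighted hybrid~\eqref{eq:hybrid} and the one-step inequality for it.

\subsection*{Our approach}

View a restriction as a point $z\in\{-1,0,1\}^n$ whose zeros are the alive
coordinates, so that the multilinear extension $f(z)$ is the mean of $f|_z$. Let
$X$ and $Y$ be independent restrictions in which each coordinate is alive with
probability $2\eps$ and $\eps$, respectively. To show that $f(X)$ is rarely below
$t$, we bound the expectation of $\phi(f(X))$, where $\phi(u)=(1+u/t)^{-\eps/8}$.

We replace the coordinates of $X$ by those of $Y$ one at a time, and follow the
expectation of
\[
f(Y_1,\dots,Y_i,0,\dots,0)^4\cdot\phi\bigl(f(Y_1,\dots,Y_i,X_{i+1},\dots,X_n)\bigr).
\]
At $i=0$ this is the quantity we want, times $f(0)^4$. At $i=n$ it is at most
$t^{\eps/8}$, because the weight is small wherever $\phi$ is large. Each
replacement makes a coordinate more likely to be fixed, which gains something by
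the convexity of $\phi$. This gain pays for the change in the weight, unless the
step $d$ of the martingale $f(Y_1,\dots,Y_i,0,\dots,0)$ exceeds about $\eps$ times
its current value. In that case the weight itself is $O(d^4/\eps^4)$, so there is
little to lose.

The losses add up to $O(\eps^{-3}\tau^{\eps/3})$, and this bound \emph{does not
depend on $t$}. A hybrid argument based on Taylor's theorem would pay a power of
$1/t$ here. Since $t$ is exponentially small in $1/\rho$, such a payment would
confine us to $\rho\gtrsim1/\sqrt{\log(1/\tau)}$.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hybrid} carries out the
hybrid argument, and Section~\ref{sec:main} deduces the theorem. The fourth-moment
estimate for the error terms is proved in Section~\ref{sec:moments}. No outside
result is used beyond Parseval's identity and the inequalities of Jensen, Markov
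and Cauchy--Schwarz.

\section{Preliminaries}\label{sec:prelim}

\subsection*{General}

We write $[n]=\{1,\dots,n\}$, $x_{\le i}=(x_1,\dots,x_i)$, and similarly $x_{<i}$
and $x_{>i}$. The vector $(x_{\le i},0)\in\RR^n$ is $x_{\le i}$ padded with zeros.
For $0\le\eps\le1$, let $\nu_\eps$ be the distribution on $\{-1,0,1\}$ that gives
mass $\eps$ to $0$ and mass $(1-\eps)/2$ to each of $\pm1$.

\begin{fact}\label{fact:calc}
For $\alpha\ge0$ and $|s|<1$, we have $(1+s)^{-\alpha}\ge1-\alpha s+\alpha s^2/4$.
\end{fact}

\begin{proof}
The function $s-s^2/4-\ln(1+s)$ vanishes at $0$, and its derivative
$\frac{s(1-s)}{2(1+s)}$ has the sign of $s$. So it is nonnegative, and
$(1+s)^{-\alpha}\ge1-\alpha\ln(1+s)\ge1-\alpha(s-s^2/4)$.
\end{proof}

\subsection*{Discrete Fourier analysis}

We identify a function $h$ on $\DC$ with its multilinear extension
$h(x)=\sum_{S\subseteq[n]}\hat h(S)\prod_{j\in S}x_j$. If $Y\sim\nu_\eps^n$, then
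\begin{equation}\label{eq:parseval}
\EE[h(Y)]=h(0),\qquad \EE[h(Y)^2]=\sum_{S}(1-\eps)^{|S|}\hat h(S)^2 .
\end{equation}
For $f:\DC\to\{0,1\}$, Parseval's identity gives
\[
\Inf_i(f)=\sum_{S\ni i}\hat f(S)^2,\qquad \Var[f]=\sum_{S\ne\emptyset}\hat f(S)^2 .
\]
On $[-1,1]^n$ we have $0\le f\le1$, and hence $|\partial_if|\le1/2$. For a
restriction $z\in\{-1,0,1\}^n$, the function $f|_z$ has mean $f(z)$, so
\begin{equation}\label{eq:var}
\Var[f|_z]=f(z)(1-f(z)).
\end{equation}

\section{The Weighted Hybrid}\label{sec:hybrid}

Throughout this section, $f:\DC\to\{0,1\}$ has all influences at most
$\tau\in(0,1]$. Fix $0<\eps\le1/2$ and $t>0$, and set
\[
\alpha=\eps/8,\qquad \phi(u)=(1+u/t)^{-\alpha}\quad(u\ge0).
\]
The function $\phi$ is convex and decreasing, with values in $(0,1]$. Let
$X\sim\nu_{2\eps}^n$ and $Y\sim\nu_\eps^n$ be independent. Put
\[
g_i(x)=\partial_if(x_{<i},0),\qquad\text{so that}\qquad
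f(x_{\le i},0)=f(x_{<i},0)+x_i\,g_i(x).
\]
The influences enter only through the next lemma, which is proved in
Section~\ref{sec:moments}.

\begin{lem}\label{lem:moments}
$\sum_{i=1}^n\EE[g_i(Y)^4]\le17\,\tau^{\eps/3}\Var[f]$.
\end{lem}

\subsection{Replacing one coordinate}

\begin{lem}\label{lem:step}
Let $u:[-1,1]\to[0,\infty)$ be affine, and let $m\ge0$ and $d\in\RR$. Then
\[
m^4\,\EE_{x\sim\nu_{2\eps}}\bigl[\phi(u(x))\bigr]
\le\EE_{y\sim\nu_\eps}\bigl[(m+dy)^4\phi(u(y))\bigr]+\frac{128\,d^4}{\eps^3}.
\]
\end{lem}

\begin{proof}
Write $\phi_0=\phi(u(0))$ and $\phi(u(\pm1))=A\pm B$. Then $|B|\le1/2$, and
$A\ge\phi_0$ by convexity. We first show that
\begin{equation}\label{eq:twopoint}
A+\theta B\ge(1-\alpha\theta^2)\,\phi_0\qquad\text{for all }\theta\in[-1,1].
\end{equation}
Since $t+u$ is affine and positive, $t+u(\pm1)=(1\pm s)(t+u(0))$ for some
$|s|<1$. By Fact~\ref{fact:calc},
\[
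A\pm B=(1\pm s)^{-\alpha}\phi_0\ge(1\mp\alpha s+\alpha s^2/4)\,\phi_0 .
\]
Averaging these two inequalities with weights $(1\pm\theta)/2$ gives
\eqref{eq:twopoint}, because $s^2/4-\theta s\ge-\theta^2$.

Next, $(m\pm d)^4\ge m^4\pm4m^3d+2m^2d^2$, the difference being $d^2(2m\pm d)^2$.
Therefore
\begin{align*}
\EE_y\bigl[(m+dy)^4\phi(u(y))\bigr]
&\ge\eps m^4\phi_0+(1-\eps)\bigl(m^4A+4m^3dB+2m^2d^2A\bigr),\\
m^4\,\EE_x\bigl[\phi(u(x))\bigr]&=2\eps m^4\phi_0+(1-2\eps)m^4A .
\end{align*}
Subtracting, and using $A\ge\phi_0$, the first expectation exceeds the second
expression by at least
\[
\eps m^4(A-\phi_0)+(1-\eps)\bigl(4m^3dB+2m^2d^2A\bigr)\ge(1-\eps)\,\Gamma,
\]
where
\[
\Gamma=\eps m^4(A-\phi_0)+4m^3dB+2m^2d^2\phi_0 .
\]
It remains to check that $\Gamma\ge-128d^4/\eps^3$.

If $4|d|<\eps m$, take $\theta=4d/(\eps m)$. As $\alpha=\eps/8$,
inequality~\eqref{eq:twopoint} gives
\[
\Gamma=\eps m^4\bigl(A+\theta B-(1-\alpha\theta^2)\phi_0\bigr)\ge0 .
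\]
Otherwise $m\le4|d|/\eps$. The first and last terms of $\Gamma$ are nonnegative,
so $\Gamma\ge-2m^3|d|\ge-128d^4/\eps^3$.
\end{proof}

\subsection{Replacing all coordinates}

\begin{prop}\label{prop:hybrid}
If $f(0)>0$, then
\[
\EE\bigl[\phi(f(X))\bigr]\le\frac1{f(0)^3}
\left(t^{\eps/8}+\Bigl(\frac{16}{\eps}\Bigr)^3\tau^{\eps/3}\right).
\]
\end{prop}

\begin{proof}
For $0\le i\le n$, let
\begin{equation}\label{eq:hybrid}
W_i=\EE\bigl[f(Y_{\le i},0)^4\,\phi\bigl(f(Y_{\le i},X_{>i})\bigr)\bigr].
\end{equation}
For $i\ge1$, condition on $Y_{<i}$ and $X_{>i}$. This determines
\[
m=f(Y_{<i},0),\qquad d=g_i(Y),\qquad u(\cdot)=f(Y_{<i},\,\cdot\,,X_{>i}).
\]
The integrand of $W_{i-1}$ is $m^4\phi(u(X_i))$, and that of $W_i$ is
$(m+dY_i)^4\phi(u(Y_i))$. So Lemma~\ref{lem:step} yields
\[
W_{i-1}\le W_i+128\,\eps^{-3}\,\EE[g_i(Y)^4].
\]
At one end, $W_0=f(0)^4\,\EE[\phi(f(X))]$. At the other,
$W_n\le t^\alpha\,\EE[f(Y)]=t^\alpha f(0)$, since
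$u^4\phi(u)\le t^\alpha u^{4-\alpha}\le t^\alpha u$ for $u\in[0,1]$. Summing over
$i$ and applying Lemma~\ref{lem:moments},
\[
f(0)^4\,\EE[\phi(f(X))]\le t^{\alpha}f(0)+128\cdot17\,\eps^{-3}\tau^{\eps/3}\Var[f].
\]
Finally, $\Var[f]\le f(0)$ and $128\cdot17\le16^3$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

\begin{thm}[``It ain't over till it's over'']\label{thm:main}
Let $f:\DC\to\{0,1\}$ have variance $V>0$ and all influences at most $\tau\le1$.
Let $0<\rho\le1$, and let $R$ be a random restriction with exactly
$\lceil\rho n\rceil$ alive coordinates. Then for every $t>0$,
\begin{equation}\label{eq:tail}
\PP\bigl[\Var[f|_R]\le t\bigr]\le
\frac{8\,t^{\rho/32}}{V^3}+\Bigl(\frac{128}{\rho V}\Bigr)^3\tau^{\rho/12}.
\end{equation}
In particular, if $\tau\le1/16$,
\begin{equation}\label{eq:range}
\rho\ge\frac{256}{V}\cdot\frac{\ln\ln(1/\tau)}{\ln(1/\tau)}
\qquad\text{and}\qquad\tau^{\rho/24}\le p\le1,
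\end{equation}
then
\begin{equation}\label{eq:main}
\PP\bigl[\Var[f|_R]\le(pV)^{160/\rho}\bigr]\le p .
\end{equation}
\end{thm}

\begin{proof}
Take $\eps=\rho/4$ in Section~\ref{sec:hybrid}. We first pass from $X$ to $R$. Let
$R_j$ be a random restriction with exactly $j$ alive coordinates, and put
$a_j=\EE[\phi(f(R_j))]$. We may generate $R_j$ from $R_{j+1}$ by giving a random
sign to a random alive coordinate. Then $\EE[f(R_j)\mid R_{j+1}]=f(R_{j+1})$, so
$a_j\ge a_{j+1}$ by Jensen's inequality. The number $N$ of alive coordinates of
$X$ has mean $\rho n/2$, so $\PP[N\le\rho n]\ge1/2$ by Markov's inequality. Given
$N=j$, the restriction $X$ is distributed as $R_j$. Hence
\[
\EE[\phi(f(X))]=\EE[a_N]\ge\tfrac12\,a_{\lceil\rho n\rceil}=\tfrac12\,\EE[\phi(f(R))].
\]
Now $\phi(2t)=3^{-\alpha}\ge1/2$ and $f(0)\ge V$. By Markov's inequality and
Proposition~\ref{prop:hybrid},
\[
\PP[f(R)\le2t]\le2\,\EE[\phi(f(R))]
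\le\frac4{V^3}\left(t^{\rho/32}+\Bigl(\frac{64}{\rho}\Bigr)^3\tau^{\rho/12}\right).
\]
The same bound holds for $1-f$, which has the same variance and influences.
By~\eqref{eq:var}, $\Var[f|_R]\le t$ forces $f(R)\le2t$ or $1-f(R)\le2t$. This
proves~\eqref{eq:tail}.

For~\eqref{eq:main}, take $t=(pV)^{160/\rho}$ and recall that $V\le1/4$. The first
term of~\eqref{eq:tail} is $8p^5V^2\le p/2$. For the second, write
$\ell=\ln(1/\tau)$ and note that $\ln\ell\ge1$. By~\eqref{eq:range}, we have
$128/(\rho V)\le\ell/2$ and $\ln\ell\le\rho\ell/1024$. The latter gives
$\ell^3\le\tau^{-\rho/24}$. So the second term is at most
$\tau^{\rho/24}/8\le p/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The hypotheses imply~\eqref{eq:range}. As $p\le1/2$ and $v\le V\le1/4$, we have
$pV\ge p^{1+\log_2(1/v)}\ge p^{1/v}$. Thus $(pV)^{160/\rho}\ge p^{C/\rho}$, and
\eqref{eq:main} applies.
\end{proof}

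\begin{rem}\label{rem:EWW}
Theorem~4.1 of~\cite{EWW} asserts the following for some absolute constant $C$.
Suppose that the maximum influence is $\tau<1/C$, that $V=2^{-o(n)}$ and $n$ is
large, and that
\[
\frac CV\cdot\frac{\ln\ln(1/\tau)}{\ln(1/\tau)}\le\rho\le1,
\qquad\frac{8\tau^{\rho/C}}{\rho V}\le p\le1 .
\]
Then
\[
\PP\left[\Var[f|_R]\le
\exp\left(-\frac C\rho\ln\frac e\rho\cdot\log_2\frac{8e}{pV}\right)\right]\le p .
\]
For $C=256$ these hypotheses imply~\eqref{eq:range}, and the threshold displayed
here is at most $(pV)^{160/\rho}$. So Theorem~\ref{thm:main} contains this
statement. The conditions that $V=2^{-o(n)}$ and that $n$ is large are not needed.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} also holds for $R\sim\nu_\rho^n$. Take $\eps=\rho/2$, so
that $X$ is distributed as $R$, and skip the passage from $X$ to $R$. The
resulting bound is at most the right side of~\eqref{eq:tail} for $t\le1$, and
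\eqref{eq:tail} is trivial for $t>1$.
\end{rem}

\subsection*{Optimality of the result}

The two relevant examples are those discussed in~\cite{EWW}. First, let $f$ be the
majority function, fix $\rho\le1/2$, and let $n\to\infty$. By the central limit
theorem, $f(R)$ converges in distribution to $\Phi(G\sqrt{(1-\rho)/\rho})$, where
$G$ is a standard Gaussian and $\Phi$ is its distribution function. For small $p$,
the event $G\le-\sqrt{\ln(1/p)}$ has probability greater than $p$, and on this
event the limit is less than $p^{1/(4\rho)}$. So the exponent $C/\rho$ in
Theorem~\ref{thm:intro} is optimal up to the constant.

Second, the tribes function becomes constant with probability $\Omega(1)$ when
$\rho$ is of order $1/\log(1/\tau)$. As in~\cite{EWW}, a factor
$\log\log(1/\tau)$ separates this example from the range of the theorem. We do not
close that gap.

\section{Random Restrictions and Fourth Moments}\label{sec:moments}

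It remains to prove Lemma~\ref{lem:moments}. As before, $0<\eps\le1/2$ and
$Y\sim\nu_\eps^n$.

\subsection{Bonami's inequality}

The following is Bonami's inequality~\cite{Bonami}. We include its textbook proof
(see~\cite[Chapter~9]{ODonnell}), which applies to $Y$ without change.

\begin{fact}\label{fact:bonami}
Every multilinear $h:\RR^n\to\RR$ satisfies
$\EE[h(Y)^4]^{1/2}\le\sum_S3^{|S|}\hat h(S)^2$.
\end{fact}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $h(Y)=a+Y_nb$, where
$a$ and $b$ are multilinear in $Y_{<n}$. The odd moments of $Y_n$ vanish and the
even ones are at most $1$. So by Cauchy--Schwarz,
\[
\EE[h(Y)^4]\le\EE[a^4]+6\,\EE[a^2b^2]+\EE[b^4]
\le\bigl(\EE[a^4]^{1/2}+3\,\EE[b^4]^{1/2}\bigr)^2 .
\]
Now apply the induction hypothesis to $a$ and $b$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moments}}

We have
\[
g_i(x)=\sum_{S:\,\max S=i}\hat f(S)\prod_{j\in S\setminus\{i\}}x_j .
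\]
So the numbers $w_i=\sum_S\widehat{g_i}(S)^2$ satisfy $w_i\le\Inf_i(f)\le\tau$ and
$\sum_iw_i=\Var[f]$. It therefore suffices to show that
$\EE[g_i(Y)^4]\le17\,\tau^{\eps/3}w_i$.

Let $k=\frac13\ln(1/\tau)$. Write $g_i=L+H$, where $L$ collects the monomials of
degree at most $k$. By Fact~\ref{fact:bonami} and by~\eqref{eq:parseval},
respectively,
\begin{align*}
\EE[L(Y)^4]&\le9^kw_i^2\le\tau^{1-(\ln9)/3}\,w_i\le\tau^{\eps/3}w_i,\\
\EE[H(Y)^2]&\le(1-\eps)^kw_i\le\tau^{\eps/3}w_i,
\end{align*}
where the first line uses $1-(\ln9)/3>1/4>\eps/3$. At each point of $[-1,1]^n$,
either $|g_i|\le2|L|$ or $|g_i|\le2|H|$. In the second case
$g_i^4\le g_i^2/4\le H^2$, because $|g_i|\le1/2$. In both cases
\[
g_i^4\le16L^4+H^2 .
\]
Evaluating at $Y$ and taking expectations completes the proof. \qed

\end{document}
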